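\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Rm}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{{\cal W}}

\begin{document}
\title{The lowest explosion threshold in an incompressible flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berestycki, Kiselev, Novikov and Ryzhik proved that the infimum of the explosion threshold over all incompressible flows in a bounded domain is positive. We identify this infimum as the lowest threshold in a family of one-dimensional problems. We deduce that, in every dimension, the fluid at rest realizes it only in a ball, and that there are domains in which no flow realizes it. We also find the limit of the threshold at large amplitude for an arbitrary flow.
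\end{abstract}

\section{Introduction}

\subsection{Explosion in a stirred vessel}

The stationary temperature of a reacting fluid, stirred in a vessel with cold walls, is modeled by
\begin{equation}\label{main}
-\Delta\phi+u\cdot\nabla\phi=\lambda g(\phi)\ \hbox{ in }\Omega,\qquad \phi=0\ \hbox{ on }\partial\Omega .
\end{equation}
Throughout, $\Omega\subset\Rm^n$, $n\ge2$, is smooth, bounded and connected. The function $g\in C^2[0,\infty)$ is convex and strictly increasing, with $g(0)>0$ and $\int_0^\infty ds/g(s)<\infty$. A {\it flow} is a divergence-free field $u\in C^1(\bar\Omega)$. For $n=2$ we also require that $u$ have a stream function, which is automatic if $\Omega$ is simply connected or $u$ is tangent to $\partial\Omega$.

Problem (\ref{main}) was introduced in \cite{BKJS}, where it was observed numerically that stirring may promote an explosion. Berestycki, Kiselev, Novikov and Ryzhik \cite{BKNR} showed that there is a threshold $\lambda^*(u)\in(0,\infty)$ such that (\ref{main}) has a minimal positive classical solution $\phi_\lambda$ for $\lambda<\lambda^*(u)$, and no classical solution for $\lambda>\lambda^*(u)$. The solution $\phi_\lambda$ is stable and increasing in $\lambda$. They proved that
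\begin{equation}\label{l0}
\lambda_0(\Omega):=\inf_u\lambda^*(u)>0 .
\end{equation}
Their tool was the following bound for the Dirichlet inverse $G_u$ of $L_u=-\Delta+u\cdot\nabla$, with a constant independent of the flow:
\begin{equation}\label{lp}
\|G_uf\|_\infty\le C_p\|f\|_p,\qquad p>n/2 .
\end{equation}
They asked for the best constant in (\ref{lp}), whether the infimum in (\ref{l0}) is attained in every domain, and what the geometry of a minimizing flow is. They also characterized the flows for which $\lambda^*(Au)\to\infty$ as $A\to\infty$, and computed the limit for planar cellular flows.

Iyer, Novikov, Ryzhik and Zlato\v s \cite{INRZ} studied the corresponding questions for the exit time $G_u1$. They showed that, among simply connected planar domains, $u=0$ maximizes $\|G_u1\|_\infty$ only in disks. For (\ref{main}), Novikov \cite{Novikov} proved that no flow lowers the threshold in a ball, and bounds for $\lambda^*(u)$ in terms of the exit time are given in \cite{AT}. The closest result to ours is that of Guo and Gordon \cite{GG}. For $n=2$, and $g''$ positive and strictly increasing, they show that in a domain other than a disk a suitable weak flow shifts $\lambda^*$ to first order in its amplitude, in either direction. (An annulus has to be excepted: by symmetry, the first-order term vanishes there for every flow tangent to the boundary.)

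\subsection{The main results}

Let $\cW$ be the set of $w\in C^\infty(\bar\Omega)$ such that $w>0$ in $\Omega$, $w=0$ and $\nabla w\ne0$ on $\partial\Omega$, and all critical points of $w$ are non-degenerate. To each $w\in\cW$ we attach an effective threshold $\Lambda(w)$.

For $n\ge3$, set
\[
P_w(t)=\int_{\{w=t\}}|\nabla w|\,d\sigma=-\int_{\{w>t\}}\Delta w\,dx .
\]
We let $\Lambda(w)$ be the supremum of all $\lambda$ for which the one-dimensional problem
\begin{equation}\label{ode}
P_w(t)F'(t)=\lambda\int_{\{w>t\}}g(F(w))\,dx,\qquad F(0)=0,
\end{equation}
has a non-negative absolutely continuous solution on $[0,\max w]$. This is the integrated form of the Freidlin problem \cite{Freidlin,BKNR} for a one-cell planar flow with stream function $w$. Here each level set counts as a single ``streamline'', even if it is disconnected.

In the plane, the components of a level set are kept apart. For a flow $u$, in any dimension, let $I(u)=\{\xi\in H^1_0(\Omega):u\cdot\nabla\xi=0\}$ be the space of its first integrals. Let $\Lambda_\infty(u)$ be the supremum of all $\lambda$ for which some bounded non-negative $\psi\in I(u)$ satisfies
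\begin{equation}\label{eff}
\int\nabla\psi\cdot\nabla\xi\ge\lambda\int g(\psi)\xi\qquad\hbox{for all }\xi\in I(u),\ \xi\ge0 .
\end{equation}
For $n=2$ we set $\Lambda(w)=\Lambda_\infty(\nabla^\perp w)$, so that the effective problem is posed on the Reeb graph of $w$. Our first theorem is the sharp form of (\ref{l0}).

\begin{thm}\label{thm-formula}
We have $\lambda_0(\Omega)=\inf_{w\in\cW}\Lambda(w)$. If $n\ge3$, the infimum in (\ref{l0}) is unchanged when it is taken over smooth compactly supported flows only.
\end{thm}

The next theorem decides when stirring can promote an explosion. It requires no further assumption on $g$, the dimension or the topology. In particular, it covers the dimensions $n\ge10$, where the solution at the threshold may be unbounded.

\begin{thm}\label{thm-ball}
We have $\lambda_0(\Omega)=\lambda^*(0)$ if and only if $\Omega$ is a ball. In every other domain there is a smooth compactly supported flow $u$ with $\lambda^*(u)<\lambda^*(0)$.
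\end{thm}

The question of \cite{BKNR} on the existence of a minimizing flow has a negative answer.

\begin{thm}\label{thm-none}
Assume that $g''>0$ on $(0,\infty)$. For every $n\ge2$ there is a smooth domain $\Omega\subset\Rm^n$, with closure diffeomorphic to a closed ball, such that $\lambda^*(u)>\lambda_0(\Omega)$ for all flows $u$.
\end{thm}

The reason is that a minimizing flow creates a single hot spot: the temperature at the threshold has no critical points below its maximum (Proposition~\ref{prop-structure}). We do not know which domains other than balls admit a minimizer. The proof of Theorem~\ref{thm-formula} also gives the best constant in (\ref{lp}) for $n\ge3$ (Proposition~\ref{prop-const}).

Finally, we find the strong flow asymptotics for all flows. This is needed for the planar case of Theorem~\ref{thm-formula}.

\begin{thm}\label{thm-strong}
For every flow $u$ we have $\lim_{A\to\infty}\lambda^*(Au)=\Lambda_\infty(u)$. The limit is finite if and only if $I(u)\ne\{0\}$.
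\end{thm}

The second sentence is Theorem~1.4 of \cite{BKNR}. The first is the analog of the result of \cite{BHN} for the principal eigenvalue.

Let us indicate where the ideas come from. We describe $\lambda^*(u)$ by convex duality, in the spirit of \cite{DV}, and obtain the flows from a minimax theorem. For $n\ge3$ we join the components of level sets by tubes of small capacity. Thin fibers and pipes play related roles in \cite{CS,Kumar}. Optimization over families of level sets, and the eikonal equation that singles out the ball, appear for the planar exit time in \cite{INRZ}. The first variation in Lemma~\ref{lem-plane} is that of \cite{GG}.

\section{Basic properties of the threshold}

\subsection{A uniform bound}

The adjoint of $L_u$ is $L_{-u}$. Incompressibility will mostly be used in the form
\begin{equation}\label{cancel}
\int H(q)\,u\cdot\nabla q=0\qquad\hbox{for }q\in W^{1,1}_0(\Omega)\hbox{ and bounded Borel }H .
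\end{equation}
If a bounded $\psi\ge0$ satisfies $\psi\ge\lambda G_ug(\psi)$, then the iterates $\phi_0=0$, $\phi_{k+1}=\lambda G_ug(\phi_k)$ increase to a classical solution below $\psi$, so that $\lambda\le\lambda^*(u)$. In the same way, a supersolution of (\ref{ode}) yields a solution.

We use a variant of the change of unknown of \cite{BCMR}. For $0<\eps<g(0)$, define $\Phi_\eps$ by
\[
\int_0^{\Phi_\eps(s)}\frac{d\sigma}{g(\sigma)-\eps}=\int_0^s\frac{d\sigma}{g(\sigma)} .
\]
Then $\Phi_\eps(s)\le s$, $M_\eps:=\Phi_\eps(\infty)<\infty$, and $\Phi_\eps(s)\to s$ as $\eps\to0$. Moreover,
\begin{equation}\label{Phi}
\Phi_\eps'\,g=g(\Phi_\eps)-\eps,\qquad \Phi_\eps''\,g=\Phi_\eps'\,(g'(\Phi_\eps)-g')\le0 .
\end{equation}
Note also that $g-\eps\ge(1-\eps/g(0))g$.

\begin{lemma}\label{lem-bound}
If $0<\lambda\le\lambda^*(u)$, the problem $L_u\psi=\lambda(g(\psi)-\eps)$, $\psi|_{\partial\Omega}=0$, has a classical solution with $0\le\psi\le M_\eps$.
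\end{lemma}
{\bf Proof.} For $\lambda<\lambda^*(u)$, (\ref{Phi}) gives
\begin{equation}\label{super}
L_u\Phi_\eps(\phi_\lambda)\ge\lambda\big(g(\Phi_\eps(\phi_\lambda))-\eps\big),
\end{equation}
and we iterate. The case $\lambda=\lambda^*(u)$ follows by passing to the limit. $\Box$

\subsection{The adjoint solution at the threshold}

Erneta \cite[Theorem 1.1 and Section 1.2]{Erneta}, extending \cite{CFRS} to operators with a drift, proved that the solutions $\phi_\lambda$, $\lambda<\lambda^*(u)$, are bounded in $H^1_0(\Omega)$, and also in $L^\infty(\Omega)$ if $n\le9$. We denote their increasing limit, the extremal solution, by $\phi$, and set $M=\mathop{\rm ess\,sup}\phi\in(0,\infty]$. The identity $\|\nabla\phi_\lambda\|_2^2=\lambda\int g(\phi_\lambda)\phi_\lambda$ shows that $g(\phi)\in L^1$. Hence $\phi$ solves (\ref{main}) weakly at $\lambda=\lambda^*(u)$, and $\phi_\lambda\to\phi$ in $W^{1,1}$.

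When $\phi$ is unbounded, the linearized operator need not have zero as an eigenvalue. The next proposition provides a substitute for the eigenfunction.

\begin{prop}\label{prop-adj}
Let $\lambda=\lambda^*(u)$. There is $h\in L^1(\Omega)$ with $h\ge0$ and $\int h=1$ such that the positive function $\eta=G_{-u}h\in W^{1,1}_0(\Omega)$ has the following properties.
\begin{itemize}
\item[(i)] ${\cal D}(\psi):=\lambda\int g(\psi)\eta-\int h\psi\ge0$ for all bounded $\psi\ge0$.
\item[(ii)] $h=\lambda g'(\phi)\eta$ a.e.
\item[(iii)] If ${\cal D}(\psi_k)\to0$, then $g'(\psi_k)\to g'(\phi)$ a.e. along a subsequence.
\item[(iv)] $\int g''(\phi)|\nabla\phi|^2\eta\le g(0)$.
\end{itemize}
Moreover, $g''$ does not vanish identically on $(0,M)$. If $M<\infty$, then $\phi,\eta\in C^2(\bar\Omega)$.
\end{prop}
{\bf Proof.} Consider the set of all $f\in C(\bar\Omega)$ such that $f\le\psi-\lambda G_ug(\psi)$ for some non-negative $\psi\in C(\bar\Omega)$. It is convex because $g$ is. It contains no function that is strictly positive on $\bar\Omega$, since otherwise $\psi\ge\lambda'G_ug(\psi)$ for some $\lambda'>\lambda^*(u)$. The Hahn--Banach theorem gives a probability measure $h$ on $\bar\Omega$ such that
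\[
\int\psi\,dh\le\lambda\int G_ug(\psi)\,dh=\lambda\int g(\psi)\eta\qquad\hbox{for all }\psi\in C(\bar\Omega),\ \psi\ge0 .
\]
Here $\eta=G_{-u}h$ is defined by duality, and is integrable by (\ref{lp}). Let $\psi$ decrease to $t{\bf 1}_E$, where $E$ is a compact null set. We get $t\,h(E)\le\lambda g(0)\int\eta$ for all $t$, so $h(E)=0$. Thus $h\in L^1$, $\eta\in W^{1,1}_0$ is positive, and (i) follows by approximation.

Set $N(x,s)=\lambda g(s)\eta(x)-h(x)s$. This function is convex in $s$, and tends to infinity with $s$ because $g$ is superlinear. Let $N_0(x)=\min_{s\ge0}N(x,s)$. Apply (i) to a pointwise minimizer of $N(x,\cdot)$ on $[0,k]$ and let $k\to\infty$. This gives $\int N_0\ge0$, so that
\[
0\le\int\big(N(x,\psi)-N_0\big)\le{\cal D}(\psi).
\]
Hence, if ${\cal D}(\psi_k)\to0$, then along a subsequence, for a.e. $x$, all limit points of $\psi_k(x)$ minimize $N(x,\cdot)$. Integrating (\ref{super}) against $\eta$ and letting the parameter increase to $\lambda^*(u)$, we find ${\cal D}(\Phi_\eps(\phi))\le\lambda\eps\int\eta$. Therefore $\phi(x)$ is a minimizer for a.e. $x$. It is positive, which gives (ii). As $g'$ is constant on the interval of minimizers, we also get (iii).

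For $\lambda'<\lambda$, integrate $L_u(g(\phi_{\lambda'})-g(0))$ against $\eta$:
\[
\int g''(\phi_{\lambda'})|\nabla\phi_{\lambda'}|^2\eta=g(0)+\int g(\phi_{\lambda'})\big(\lambda'g'(\phi_{\lambda'})\eta-h\big)\le g(0).
\]
Fatou's lemma gives (iv).

If $M=\infty$, then $g''\not\equiv0$ on $(0,M)$ by superlinearity. If $M<\infty$, then $\phi,\eta\in C^2(\bar\Omega)$ by (ii) and elliptic regularity, and $\int(g(\phi)-\phi g'(\phi))\eta=0$. This is impossible if $g$ is affine on $[0,M]$. $\Box$

\medskip
Approximate $h$ in $L^1$ by smooth positive functions $h_k$. Each $G_{-u}h_k$ is a $C^2(\bar\Omega)$-limit of elements of $\cW$, by the Hopf lemma and the density of Morse functions. So there are $w_k\in\cW$ with
\begin{equation}\label{approx}
w_k\to\eta\quad\hbox{and}\quad L_{-u}w_k\to h\qquad\hbox{in }L^1(\Omega).
\end{equation}

\subsection{The limit of a strong flow}

{\bf Proof of Theorem~\ref{thm-strong}.} Write $I=I(u)$. We use the following observation. Suppose that $L_{Au}z_A=f_A$, $z_A\in H^1_0$, with $f_A$ uniformly bounded, and that $f_A\to f$ in $L^2$ along a sequence $A\to\infty$. Then $z_A$ is bounded in $H^1_0$. Dividing the equation by $A$ shows that any weak limit $z$ lies in $I$. Testing it with $\xi\in I$ gives $\int\nabla z\cdot\nabla\xi=\int f\xi$.

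Let $\lambda<\limsup\lambda^*(Au)$. Apply the observation to the solutions given by Lemma~\ref{lem-bound}, along a sequence on which they converge in $L^2$. We obtain $\lambda(1-\eps/g(0))\le\Lambda_\infty(u)$ for all $\eps$. Hence $\limsup\lambda^*(Au)\le\Lambda_\infty(u)$.

Conversely, let $\lambda<\lambda'$, and let $\psi$ satisfy (\ref{eff}) with $\lambda'$. Choose $\delta>0$ so that $\lambda g(s+2\delta)\le\lambda'g(s)$ for $0\le s\le\|\psi\|_\infty$. The functions $z_A=\lambda'G_{Au}g(\psi)$ are bounded by a constant $K$, by (\ref{lp}). Any weak limit $z$ satisfies $\int\nabla(z-\psi)\cdot\nabla\xi\le0$ for all non-negative $\xi\in I$. Taking $\xi=(z-\psi)_+$, we get $z\le\psi$. Thus the measure of $E_A=\{z_A>\psi+\delta\}$ tends to zero. Set
\[
Z_A=z_A+\lambda g(K+\delta)\,G_{Au}{\bf 1}_{E_A}.
\]
By (\ref{lp}), $Z_A\le z_A+\delta$ for large $A$. Then $Z_A\le K+\delta$ on $E_A$ and $Z_A\le\psi+2\delta$ elsewhere, so $L_{Au}Z_A\ge\lambda g(Z_A)$. Hence $\lambda^*(Au)\ge\lambda$ for large $A$, which proves the first claim.

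If $I=\{0\}$, then (\ref{eff}) holds for all $\lambda$. Otherwise, take for $\xi$ in (\ref{eff}) a non-negative minimizer of the Rayleigh quotient on $I$, with value $\nu$. This gives $\lambda\le\nu\sup_s s/g(s)$. $\Box$

\section{The optimal lower bound}

\subsection{Flows that equalize the temperature on level sets}

The main step is to show that, for $n\ge3$, the level sets of any $w\in\cW$ can be made to act as perfect conductors.

\begin{lemma}\label{lem-main}
Let $n\ge3$, and let $f\in C(\bar\Omega\times[0,K])$ be non-negative and convex in its last variable. Suppose that for every smooth compactly supported flow $v$ the problem $L_v\psi=f(x,\psi)$ has a solution $\psi\in H^1_0$ with $0\le\psi\le K$. Then for every $w\in\cW$ there is a non-decreasing absolutely continuous $F:[0,\max w]\to[0,K]$, with $F(0)=0$, such that
\begin{equation}\label{reduced}
P_w(t)F'(t)\ge\int_{\{w>t\}}f(x,F(w))\,dx\qquad\hbox{for a.e. }t .
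\end{equation}
\end{lemma}
{\bf Proof.} All the solutions in the hypothesis belong to the convex weakly compact set
\[
{\cal C}=\{\psi\in H^1_0:\ 0\le\psi\le K,\ \|\nabla\psi\|_2^2\le K|\Omega|\max f\}.
\]
Let ${\cal H}$ be the convex set of smooth functions $H$ on $[0,\infty)$ with $H(0)=0$ and $H'>0$.

{\bf Step 1.} Let $\tilde w\ge0$ be smooth in $\bar\Omega$ and vanish on $\partial\Omega$. We claim that there is $\psi\in{\cal C}$ such that
\begin{equation}\label{step1}
\nabla\psi\wedge\nabla\tilde w=0\ \hbox{ a.e.},\qquad
\int\nabla\psi\cdot\nabla H(\tilde w)\ge\int f(x,\psi)H(\tilde w)\quad\hbox{for all }H\in{\cal H}.
\end{equation}
For $H\in{\cal H}$ and a smooth compactly supported field $B$ of antisymmetric matrices, set
\[
{\cal E}(\psi;H,B)=\int\nabla\psi\cdot\big(H'(\tilde w)\nabla\tilde w+B\nabla\tilde w\big)-\int f(x,\psi)H(\tilde w).
\]
This expression is linear in $(H,B)$. It is concave and weakly continuous in $\psi\in{\cal C}$. Given $(H,B)$, the field $v_i=-\sum_j\partial_j\big(B_{ij}/H'(\tilde w)\big)$ is a smooth compactly supported flow, and
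\[
\int\nabla\psi\cdot B\nabla\tilde w=\int H(\tilde w)\,v\cdot\nabla\psi .
\]
So ${\cal E}(\psi;H,B)=0$ when $\psi$ is the solution for this flow. By the minimax theorem \cite{Fan},
\[
\max_{\psi\in{\cal C}}\,\inf_{H,B}\,{\cal E}=\inf_{H,B}\,\max_{\psi\in{\cal C}}\,{\cal E}\ge0 .
\]
Take a maximizing $\psi$. Multiplying $B$ by large constants of either sign gives the first part of (\ref{step1}), and $B=0$ gives the second.

Near a regular point of $\tilde w$, the first part says that $\psi$ is an $H^1$ function of $\tilde w$. Thus, on the union of the regular positive level sets of $\tilde w$, the function $\psi$ has a continuous representative which is constant on each component of each level set.

{\bf Step 2.} We now modify $w$ so as to join these components. Extend $w$ by zero to $\Rm^n$, and choose two disjoint compact connected sets $\Gamma_\pm$, each a finite union of segments, as follows. The set $\Gamma_+\subset\Omega$ contains all local maxima of $w$ in $\Omega$. The set $\Gamma_-\subset\Rm^n$ contains all local minima of $w$ in $\Omega$, and a point of each component of $\Rm^n\setminus\bar\Omega$. Such sets exist because, for $n\ge3$, finitely many segments cannot disconnect a connected open set.

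Segments have zero capacity for $n\ge3$. So there are smooth functions $0\le\chi_k^\pm\le1$, equal to $1$ on $\Gamma_\pm$, which tend to zero in $H^1(\Rm^n)$ and whose supports shrink to $\Gamma_\pm$. We may assume that the supports of $\chi_k^+$ and $\chi_k^-$ are disjoint, and that the first lies in $\Omega$. Set
\[
\tilde w_k=(1-\chi_k^-)\,w+\chi_k^+\max w .
\]
These functions are uniformly bounded and converge to $w$ in $H^1_0$. Let $\psi_k$ be given by Step 1 for $\tilde w_k$. Along a subsequence, $\psi_k\to\psi\in{\cal C}$ weakly in $H^1_0$ and a.e. Since $H(\tilde w_k)\to H(w)$ strongly in $H^1_0$,
\begin{equation}\label{limit}
\int\nabla\psi\cdot\nabla H(w)\ge\int f(x,\psi)H(w)\qquad\hbox{for all }H\in{\cal H}.
\end{equation}

{\bf Step 3.} We show that $\psi$ is a function of $w$. Let $t\in(0,\max w)$ be a regular value of $w$ and of all the $\tilde w_k$. Let $U_k$ be the component of $\{\tilde w_k>t\}$ that contains $\Gamma_+$, and $D_k$ the component of $\{\tilde w_k<t\}\subset\Rm^n$ that contains $\Gamma_-$.

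At most one component of $\{\tilde w_k=t\}$ borders both $U_k$ and $D_k$. Indeed, such a component $S$ separates $U_k$ from $D_k$, by the Jordan--Brouwer theorem. A second one, $S'$, would give a connected set $U_k\cup S'\cup D_k$ disjoint from $S$.

Now let $w(x)=t$ and $x\notin\Gamma_+\cup\Gamma_-$. The component of $\{w>t\}$ adjacent to $x$ contains a local maximum of $w$, and remains connected when $\Gamma_-$ is removed. So there is a path from $x$ to $\Gamma_+$ which avoids $\Gamma_-$, and on which $w>t$ except at $x$. The component of $\{w<t\}$ adjacent to $x$ contains a local minimum in $\Omega$ or a component of $\Rm^n\setminus\bar\Omega$. So there is also a path from $x$ to $\Gamma_-$ which avoids $\Gamma_+$, and on which $w<t$ except at $x$. For large $k$ we have $\tilde w_k\ge w$ on the first path and $\tilde w_k\le w$ on the second. Thus $x$ borders both $U_k$ and $D_k$.

It follows that, if $x$ and $y$ are two such points, then $\psi_k(x)=\psi_k(y)$ for large $k$. By Sard's theorem, almost every $t$ is admissible, and the other levels of $w$ form a null set in $\Omega$. Hence $\psi=F(w)$ a.e. for some function $F$.

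Every level $t\in[0,\max w)$ contains a regular point of $w$, so $F\in H^1_{loc}([0,\max w))$ and $F(0)=0$. By the co-area formula, (\ref{limit}) reads
\[
\int_0^{\max w}H'(t)\Big(P_w(t)F'(t)-\int_{\{w>t\}}f(x,F(w))\,dx\Big)dt\ge0 .
\]
This gives (\ref{reduced}). In particular $F$ is non-decreasing and, being bounded, absolutely continuous. $\Box$

\medskip
Integrating (\ref{reduced}) in $t$, we see that $\psi=F(w)$ satisfies
\begin{equation}\label{integrated}
-\int\psi\,\Delta w\ge\int f(x,\psi)\,w .
\end{equation}

\subsection{Proof of Theorem~\ref{thm-formula}}

If $n=2$, then $\lambda_0(\Omega)\le\Lambda(w)$ for all $w\in\cW$, by Theorem~\ref{thm-strong}. If $n\ge3$, let $\lambda_c\ge\lambda_0(\Omega)$ be the infimum of $\lambda^*$ over smooth compactly supported flows. By Lemma~\ref{lem-bound}, we may apply Lemma~\ref{lem-main} with $f=\lambda_c(g-\eps)$ and $K=M_\eps$. This gives $\Lambda(w)\ge\lambda_c(1-\eps/g(0))$, and so $\Lambda(w)\ge\lambda_c$.

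It remains to show that $\inf_\cW\Lambda\le\lambda^*(u)$ for every flow $u$. Suppose that $\lambda^*(u)<\lambda<\lambda'<\inf_\cW\Lambda$, and fix $\eps$ so that $\lambda'(g-\eps)\ge\lambda g$. We claim that for every $w\in\cW$ there is a function $\psi$ with
\begin{equation}\label{claim}
0\le\psi\le M_\eps,\qquad \int\psi\,L_{-u}w=-\int\psi\,\Delta w\ge\lambda\int g(\psi)w .
\end{equation}

If $n\ge3$, let $F$ solve (\ref{ode}) with $\lambda'$, and set $\psi=\Phi_\eps(F(w))$. Since $F$ is increasing and $\Phi_\eps$ is concave, (\ref{Phi}) gives $P_w\,(\Phi_\eps\circ F)'\ge\lambda\int_{\{w>t\}}g(\psi)$. We integrate in $t$ and use (\ref{cancel}).

If $n=2$, let $\psi_0\in I(\nabla^\perp w)$ satisfy (\ref{eff}) with $\lambda'$, and set $\psi=\Phi_\eps(\psi_0)$. The test function $\xi=\Phi_\eps'(\psi_0)w$ gives the inequality in (\ref{claim}). Writing $u=\nabla^\perp\Psi$, we have $\int\psi\,u\cdot\nabla w=\int\Psi\,\nabla^\perp w\cdot\nabla\psi=0$, which gives the equality.

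Now apply (\ref{claim}) to the functions $w_k$ in (\ref{approx}). The resulting $\psi_k$ are uniformly bounded, so Proposition~\ref{prop-adj}(i) yields
\[
\lambda\int g(\psi_k)\eta\le\int h\psi_k+o(1)\le\lambda^*(u)\int g(\psi_k)\eta+o(1).
\]
This is impossible, as $\int g(\psi_k)\eta\ge g(0)\int\eta>0$. $\Box$

\subsection{The best constant in the linear estimate}

\begin{prop}\label{prop-const}
Let $n\ge3$ and $n/2<p\le\infty$, and set $R_w(t)=\int_0^tds/P_w(s)$. The smallest constant for which (\ref{lp}) holds for all flows is
\[
C_p=\sup_{w\in\cW}\|R_w(w)\|_{p'},\qquad \frac1p+\frac1{p'}=1 .
\]
\end{prop}
{\bf Proof.} It suffices to consider smooth positive $f$. Lemma~\ref{lem-main}, with $K=C_p\|f\|_p$, gives
\[
\int fR_w(w)\,dx=\int_0^{\max w}\frac1{P_w(t)}\int_{\{w>t\}}f\,dx\,dt\le F(\max w)\le C_p\|f\|_p .
\]
Conversely, $q=G_uf$ satisfies $-\int_{\{q>t\}}\Delta q=\int_{\{q>t\}}f$, by (\ref{cancel}). Take $w_k\in\cW$ converging to $q$ in $C^2(\bar\Omega)$. Then $P_{w_k}(t)^{-1}\int_{\{w_k>t\}}f\to1$ for a.e. $t\in(0,\max q)$. By Fatou's lemma, $\max q\le\liminf\int fR_{w_k}(w_k)$, and H\"older's inequality concludes the proof. $\Box$

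\section{Minimizing flows}

In this section $\lambda=\lambda^*(u)$, and $\phi$, $M$, $\eta$, $h$ are as in Proposition~\ref{prop-adj}. We will show that, if $u$ is a minimizer, then $\phi$ and $\eta$ have the same level sets. Their two equations then combine into one of first order.

We need two facts about equations with integrable data. First, if $q$ and $\Delta q$ are locally integrable, then $\Delta q=0$ a.e. on $\{\nabla q=0\}$ \cite[Theorem 1.1]{APR}. Since $g(\phi)>0$ and $h>0$, it follows that
\begin{equation}\label{noncrit}
\nabla\phi\ne0\quad\hbox{and}\quad\nabla\eta\ne0\qquad\hbox{a.e. in }\Omega .
\end{equation}
Second, as $\Delta\eta\in L^1$, the truncations $\min(\eta,k)$ lie in $H^1_0$. The equation for $\eta$ may be tested with any bounded $\xi\in H^1_0$ whose gradient vanishes on $\{\eta>k\}$ for some $k$ (see \cite{BBGGPV}).

We call an open interval $J\subset(0,M)$ {\it ordered} if for each $t\in J$ there is a number $F(t)$ such that $\{\phi>t\}=\{\eta>F(t)\}$ up to a null set.

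\subsection{The optimality conditions}

\begin{lemma}\label{lem-order}
Let $n\ge3$ and $\lambda^*(u)=\lambda_0(\Omega)$. Then every open interval $J\subset(0,M)$ on which $g''>0$ is ordered.
\end{lemma}
{\bf Proof.} Let $\eps_k\to0$. Pass to a subsequence in (\ref{approx}) so that $w_k\to\eta$ a.e. and
\[
M_{\eps_k}\|L_{-u}w_k-h\|_1+g(M_{\eps_k})\|w_k-\eta\|_1\to0 .
\]
By Lemmas~\ref{lem-bound} and~\ref{lem-main}, together with (\ref{integrated}) and (\ref{cancel}), there are non-decreasing functions $F_k$, with values in $[0,M_{\eps_k}]$, such that $\psi_k=F_k(w_k)$ satisfies
\[
\int\psi_k\,L_{-u}w_k\ge\lambda\int(g(\psi_k)-\eps_k)w_k .
\]
Thus ${\cal D}(\psi_k)\to0$, and $g'(\psi_k)\to g'(\phi)$ a.e. along a subsequence. So, outside a null set, $\eta(x)<\eta(y)$ implies $g'(\phi(x))\le g'(\phi(y))$. If $t\in J$ and $\phi(x)>t\ge\phi(y)$, then $g'(\phi(x))>g'(\phi(y))$, and hence $\eta(x)\ge\eta(y)$. The level sets of $\eta$ are null by (\ref{noncrit}), and the claim follows. $\Box$

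\medskip
In the plane $\phi$ is bounded, and we may use small perturbations of the flow instead. We write $V=\lambda g'(\phi)$.

\begin{lemma}\label{lem-plane}
Let $n=2$, and suppose that $\lambda^*(u+v)\ge\lambda^*(u)$ for all smooth compactly supported flows $v$. Then $\nabla\phi\wedge\nabla\eta=0$ in $\Omega$. If $u=0$, then in addition
\begin{equation}\label{second}
\int\zeta\,v\cdot\nabla\phi\ge0\qquad\hbox{whenever}\quad(-\Delta-V)\zeta=v\cdot\nabla\eta,\quad\zeta|_{\partial\Omega}=0 .
\end{equation}
\end{lemma}
{\bf Proof.} Take a smooth $\rho\ge0$, $\rho\not\equiv0$, with compact support in the set where $g''(\phi)>0$. The principal eigenvalue of $L_{-u-av}-V-s\rho$ is simple and analytic in $(a,s)$. It vanishes at the origin, with a negative derivative in $s$. So there are $s=s(a)$ and $\eta_a>0$, analytic in $a$ and with $s(0)=0$, $\eta_0=\eta$, such that
\[
L_{-u-av}\eta_a=(V+s\rho)\eta_a,\qquad\eta_a|_{\partial\Omega}=0 .
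\]
By convexity and the choice of $\rho$, for small $s$ and all $\sigma\ge0$ we have
\[
\lambda g(\sigma)-(V+s\rho)\sigma\ge\lambda g(\phi)-(V+s\rho)\phi-Cs^2 .
\]
Let $\psi$ be the solution given by Lemma~\ref{lem-bound} for the flow $u+av$. It satisfies $\int[\lambda g(\psi)-(V+s\rho)\psi]\eta_a=\lambda\eps\int\eta_a$. Put $\sigma=\psi$, integrate against $\eta_a$, and let $\eps\to0$. We get
\[
Cs(a)^2\ge\int\eta_a\,(L_u\phi-L_{u+av}\phi)=-a\int\eta_a\,v\cdot\nabla\phi .
\]
Since $s(a)=O(a)$ and $a$ has either sign, $\int\eta\,v\cdot\nabla\phi=0$. Taking $v=\nabla^\perp b$, with arbitrary $b\in C_c^\infty(\Omega)$, gives the first claim.

If $u=0$, then $\zeta=\partial_a\eta_a|_{a=0}$ solves $(-\Delta-V)\zeta=v\cdot\nabla\eta+s'(0)\rho\eta$. Multiplying by $\eta$ shows that $s'(0)=0$. The terms of order $a^2$ now give (\ref{second}). Any other solution $\zeta$ differs from this one by a multiple of $\eta$, which does not change the integral. $\Box$

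\subsection{A first-order equation for the temperature}

Set
\[
m(t)=|\{\phi>t\}|,\qquad P(t)=\lambda\int_{\{\phi>t\}}g(\phi),\qquad Q(t)=\int_{\{\phi>t\}}h .
\]
By (\ref{noncrit}) and the co-area formula, $m$ is absolutely continuous, and the preimage under $\phi$ of a null set is null. We write $\mu=-m'$. Testing the equation for $\phi$ with truncations of $\phi$ gives
\begin{equation}\label{energy}
\int_{\{t_1<\phi<t_2\}}|\nabla\phi|^2=\int_{t_1}^{t_2}P(t)\,dt .
\end{equation}

\begin{lemma}\label{lem-first}
Let $J$ be ordered. Then $F>0$, $F\in W^{2,1}_{loc}(J)$, and $\eta=F(\phi)$ a.e. in $\{\phi\in J\}$. With $W=gF'-g'F$, we have
\begin{equation}\label{odes}
F'=\frac QP,\qquad F''=\frac{\lambda\mu W}{P},\qquad (WP)'=-g''FP\qquad\hbox{in }J,
\end{equation}
and
\begin{equation}\label{key}
F''(\phi)|\nabla\phi|^2+2F'(\phi)\,u\cdot\nabla\phi=\lambda W(\phi)\qquad\hbox{a.e. in }\{\phi\in J\}.
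\end{equation}
If $W\ne0$ on an interval $[t_1,t_2]\subset J$, then $\min(\phi,t_2)$ is continuous in $\bar\Omega$ and vanishes on $\partial\Omega$. Moreover, $\phi$ is $C^2$, up to $\partial\Omega$, on the set $\{\phi<t_2\}$.
\end{lemma}
{\bf Proof.} The function $m$ is continuous, and strictly decreasing on $(0,M)$ by (\ref{energy}). In the same way, the distribution function of $\eta$ is continuous and strictly decreasing on the range of $\eta$. So $F$ is positive, continuous and strictly increasing, and $\eta=F(\phi)$ in $\{\phi\in J\}$.

For $t_1<t_2$ in $J$, let $\xi_1=(\min(\phi,t_2)-t_1)_+$ and $\xi_2=(\min(\eta,F(t_2))-F(t_1))_+$. Each of these is both a function of $\phi$ and a function of $\eta$. Test the equation for $\phi$ with $\xi_2$, and the equation for $\eta$ with $\xi_1$. The advection terms vanish by (\ref{cancel}), and we get
\[
\int_{t_1}^{t_2}P\,dF=\int_{\{t_1<\phi<t_2\}}\nabla\phi\cdot\nabla\eta=\int_{t_1}^{t_2}Q\,dt .
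\]
Thus $F'=Q/P$. The rest of (\ref{odes}) follows from $P'=-\lambda g\mu$ and $Q'=-\lambda g'F\mu$.

Next, for $\zeta\in C_c^\infty(\Omega)$ and $a\in C^1_c(J)$, the test function $\zeta a(\phi)$ gives
\[
\int a'(\phi)|\nabla\phi|^2\zeta+a(\phi)\big(\nabla\phi\cdot\nabla\zeta+\zeta\,u\cdot\nabla\phi\big)=\lambda\int a(\phi)g(\phi)\zeta .
\]
By (\ref{energy}), this extends to compactly supported $a\in W^{1,1}(J)$. Take $a=kF'$ with $k\in C_c^\infty(J)$, and subtract the equation for $\eta$ tested with $\zeta k(\phi)$. The result is (\ref{key}), integrated against $\zeta k(\phi)$.

Finally, let $W\ne0$ on $[t_1,t_2]$. For a.e. $t$ we have $P=\int_{\{\phi=t\}}|\nabla\phi|$ and $\mu=\int_{\{\phi=t\}}|\nabla\phi|^{-1}$. The Cauchy--Schwarz and isoperimetric inequalities give $P\mu\ge c\,m^{2-2/n}$. By (\ref{odes}), $|F''|$ is then bounded away from zero on $[t_1,t_2]$. Now (\ref{key}) shows that $\nabla\phi$ is bounded in $\{t_1<\phi<t_2\}$, so $\xi_1$ is Lipschitz in $\bar\Omega$ and vanishes on $\partial\Omega$. The set $\{\xi_1<t_2-t_1\}$ is therefore relatively open in $\bar\Omega$ and contains $\partial\Omega$. On this set $\phi<t_2$, and elliptic regularity gives the last claims. $\Box$

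\subsection{Proof of Theorem~\ref{thm-ball}}

The case of a ball is the result of \cite{Novikov}, and we recall the reason. By (\ref{cancel}), advection does not contribute to the integral of $L_uq$ over $\{q>t\}$. So Talenti's argument \cite{Talenti} gives $(G_uf)^\sharp\le G_0f^\sharp$ for $f\ge0$, where $\sharp$ denotes the symmetric decreasing rearrangement. For $\lambda<\lambda^*(0)$, the rearrangements of the iterates $\phi_{k+1}=\lambda G_ug(\phi_k)$ thus stay below the minimal solution for $u=0$. Hence $\lambda^*(u)\ge\lambda^*(0)$.

Conversely, suppose that no smooth compactly supported flow lowers the threshold. We take $u=0$ and show that $\Omega$ is a ball.

We use the following remark. Suppose that $\phi$ is bounded near a compact component $S$ of $\{\phi=t\}$, and that $|\nabla\phi|^2=q(\phi)>0$ there, with $q\in C^1$. Then
\begin{equation}\label{cmc}
-\nabla\cdot\frac{\nabla\phi}{|\nabla\phi|}=\frac{\lambda g(t)+q'(t)/2}{\sqrt{q(t)}}\qquad\hbox{on }S,
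\end{equation}
so $S$ has constant mean curvature. By Alexandrov's theorem \cite{Alex}, $S$ is a sphere, with some center $x_0$. The eikonal equation shows that $\phi$ is radial near $S$. The angular derivatives of $\phi$ about $x_0$ solve $-\Delta z=\lambda g'(\phi)z$. By unique continuation, they vanish in any connected open set, adjacent to $S$, on which $\phi$ is bounded. If this set contains a neighborhood of $\partial\Omega$ in $\Omega$, then $\partial\Omega$ consists of spheres centered at $x_0$, because $\nabla\phi$ is normal to $\partial\Omega$ and non-zero there.

\subsubsection*{The case $n\ge3$}

By Theorem~\ref{thm-formula}, $\lambda^*(0)=\lambda_0(\Omega)$. By Proposition~\ref{prop-adj} there is an interval $J\subset(0,M)$ on which $g''>0$, and it is ordered by Lemma~\ref{lem-order}. By (\ref{odes}), $W$ vanishes at most once in $J$. Choose $[t_1,t_2]\subset J$ on which $W\ne0$. By Lemma~\ref{lem-first}, the layer $\{t_1<\phi<t_2\}$ is open, $\phi$ is $C^3$ there, and $|\nabla\phi|^2=q(\phi)$ a.e. in it, with $q=P/\mu$.

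Take a non-critical point in the layer, and let $t$ be its level. Looking near this point, we see that $q$ has a positive $C^1$ representative near $t$. By continuity, $|\nabla\phi|^2=q(\phi)$ in a neighborhood of the whole compact set $\{\phi=t\}$. So the components of this set are spheres. The curvature (\ref{cmc}) is the same on all of them, and is positive on an outermost one. Hence $\phi>t$ on the inner side of each sphere, and $\{\phi>t\}$ is a finite union of balls with disjoint closures in $\Omega$.

The complement of these closed balls in $\Omega$ is connected, and $\phi$ is bounded on it. By the remark, $\partial\Omega$ consists of spheres centered at the center $x_0$ of one of the balls. Since $x_0\in\Omega$ and $\Omega$ is connected, $\Omega$ is a ball.

\subsubsection*{The case $n=2$}

By Lemma~\ref{lem-plane}, $\eta=F(\phi)$ near the outer component of $\partial\Omega$, with $F\in C^2$ and $F(0)=0$. The Hopf lemma gives $F'(0)>0$. The equations for $\phi$ and $\eta$ give $F''(\phi)|\nabla\phi|^2=\lambda W(\phi)$ there, and $W(0)=g(0)F'(0)>0$. So $|\nabla\phi|^2$ is a function of $\phi$ near this component. By the remark, $\Omega$ is a disk or an annulus.

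Suppose that it is an annulus. Then $\phi$ and $\eta$ are radial. In the variable $\tau=\log r$ they solve
\[
\phi_{\tau\tau}=-\kappa g(\phi),\qquad\eta_{\tau\tau}=-\kappa g'(\phi)\eta,\qquad\kappa=\lambda e^{2\tau}.
\]
Each of them has exactly one critical point, which we call $\tau_0$ and $\tau_1$ respectively.

Assume first that $\tau_0\ne\tau_1$. Between these points $\phi_r$ and $\eta_r$ have opposite signs. Take a smooth $b(r)\ge0$, $b\not\equiv0$, supported there. Let $v$ be the flow with stream function $\pm b(r)\sin\theta$ whose radial component is $b(r)\cos\theta/r$. In (\ref{second}) we may take $\zeta=z(r)\cos\theta$, where
\[
-z_{rr}-\frac{z_r}r+\frac z{r^2}-Vz=\frac{b\,\eta_r}r
\]
and $z$ vanishes at both ends. The operator on the left satisfies the maximum principle, since $\eta$ is a positive strict supersolution. So $z$ has the sign of $b\eta_r$, and $\int\zeta\,v\cdot\nabla\phi=\pi\int zb\,\phi_r\,dr<0$. This contradicts (\ref{second}).

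Assume now that $\tau_0=\tau_1$. On each of the sides $\pm(\tau-\tau_0)>0$, we use $s=\phi\in[0,M)$ as the variable. Let $p_\pm(s)$, $y_\pm(s)$ and $\kappa_\pm(s)$ be the values of $|\phi_\tau|$, $\eta/g(\phi)$ and $\kappa$. Then $p_\pm^2=2\int_s^M\kappa_\pm g$. As $\kappa_-/\kappa_+\le1$ is strictly increasing in $s$, the ratio $R=p_-/p_+$ satisfies $R\le1$ and $R'>0$. Set
\[
j_\pm=g^2p_\pm y_\pm'=\mp(g\eta_\tau-g'\phi_\tau\eta).
\]
The equations give $j_\pm'=-gg''p_\pm y_\pm$, and $j_\pm(M)=0$ because $\tau_0=\tau_1$. So $j_+\ge0$. Also $j_+(0)>0$, by the Hopf lemma. The function $Z=Rj_+y_--j_-y_+$ vanishes at $s=0$ and at $s=M$, whereas
\[
Z'=R'j_+y_-\ge0,\qquad Z'\not\equiv0 .
\]
This contradiction finishes the proof. $\Box$

\subsection{A minimizer has a single hot spot}

\begin{prop}\label{prop-structure}
Let $g''>0$ on $(0,\infty)$, and let $\Omega$ be simply connected if $n=2$. Suppose that $\lambda^*(u)=\lambda_0(\Omega)$. Then $\min(\phi,t)$ is continuous in $\bar\Omega$ for all $t<M$, and $\phi$ is $C^2$ and has no critical points in $\{\phi<M\}$. Moreover, $\eta$ is a convex increasing function of $\phi$, and
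\begin{equation}\label{two}
-\Delta\phi\ge\frac\lambda2\,g(\phi),\qquad\int_\Omega g(\phi)\le C_g|\Omega|,
\end{equation}
where $C_g$ depends only on $g$.
\end{prop}
{\bf Proof.} If $n\ge3$, the interval $J=(0,M)$ is ordered, by Lemma~\ref{lem-order}. If $n=2$, let $t_c>0$ be the lowest critical value of $\phi$. For $t<t_c$ the curve $\{\phi=t\}$ is diffeomorphic to $\partial\Omega$, and hence connected. By Lemma~\ref{lem-plane}, $\eta$ equals a constant $F(t)$ on it. The strong maximum principle gives $\eta>F(t)$ in $\{\phi>t\}$. So $F$ is increasing, and $J=(0,t_c)$ is ordered.

In both cases $F(0+)=0$, because $\eta\in W^{1,1}_0$. Hence $WP=gQ-g'FP$ tends to $g(0)$ as $t\to0$. By (\ref{odes}), (\ref{energy}) and Proposition~\ref{prop-adj}(iv), for $t\in J$,
\begin{equation}\label{Wpos}
W(t)P(t)=g(0)-\int_{\{\phi<t\}}g''(\phi)|\nabla\phi|^2\eta\ \ge\int_{\{\phi>t\}}g''(\phi)|\nabla\phi|^2\eta>0 .
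\end{equation}
For $n\ge3$, the regularity statements now follow from Lemma~\ref{lem-first}. For $n=2$ they are already known.

Suppose that $\phi$ has a critical value below $M$. Let $t_c$ be the lowest one, attained at a point $x_0\in\Omega$. As $t\uparrow t_c$, the function $F'=Q/P$ stays bounded, and $W$ stays away from zero by (\ref{Wpos}). Since $\Delta\phi(x_0)<0$, there is an open cone with vertex $x_0$ in which, near $x_0$,
\[
t_c-\phi\ge c|x-x_0|^2,\qquad 0<|\nabla\phi|\le C|x-x_0| .
\]
Using (\ref{key}) in this cone, we find $F''(t)\ge c/(t_c-t)$ for a.e. $t<t_c$ close to $t_c$. This contradicts the boundedness of $F'$. So there are no critical points in $\{\phi<M\}$, and $J=(0,M)$ in both cases.

By (\ref{odes}) and (\ref{Wpos}), $F$ is convex. Then (\ref{key}) gives $u\cdot\nabla\phi\le\lambda W/(2F')\le\lambda g(\phi)/2$ a.e., which is the first part of (\ref{two}).

As $g$ is superlinear, there is $T$ with $\beta:=Tg'(T)/g(T)>1$. If $M\le T$, the second part of (\ref{two}) is clear. Otherwise, $W(T)>0$ and $F(T)\ge TF'(0)$ imply $F'(T)\ge\beta F'(0)$. Since $Q=F'P$ is decreasing,
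\[
P(0)\ge\beta P(T)\ge\beta\big(P(0)-\lambda g(T)|\Omega|\big).
\]
This gives (\ref{two}) with $C_g=\beta g(T)/(\beta-1)$. $\Box$

\subsection{Proof of Theorem~\ref{thm-none}}

Write $x=(x',x_n)$, and let $\Sigma=\{|x'|=2,\ x_n=0\}$. For small $\delta>0$, take a smooth domain $\Omega\subset B_4(0)$, with closure diffeomorphic to a closed ball, such that
\[
\{\mathop{\rm dist}(x,\Sigma)<1/2\}\subset\Omega,\qquad\Omega\cap\{|x'|<1\}\subset\{|x_n|<\delta\}.
\]
This is a dumbbell if $n=2$, and a thin disk with a thick rim if $n=3$. Suppose that a minimizing flow exists.

Use the first part of (\ref{two}) to compare $\phi$ with the exit time from a ball of radius $1/2$. This gives $\phi\ge\lambda g(0)/(16n)$ on $\Sigma$. Set $t=\lambda g(0)/(32n)$. Then $t<M$ and $\Sigma\subset\{\phi\ge t\}$. By Proposition~\ref{prop-structure}, the gradient flow of $\phi$ gives a deformation retraction of $\bar\Omega$ onto $\{\phi\ge t\}$, so this set is contractible.

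It follows that every line $\{x'=a\}$ with $|a|<1$ meets $\{\phi\ge t\}$. Otherwise $x\mapsto(x'-a)/|x'-a|$ would be a continuous map from this contractible set to the sphere ${\mathbb S}^{n-2}$ whose restriction to $\Sigma$ is a homeomorphism, and there is no such map.

On each of these lines, $\min(\phi,t)$ rises from $0$ to $t$ within an interval of length at most $2\delta$. Together with (\ref{energy}) and the second part of (\ref{two}), this gives
\[
c_n\,\frac{t^2}\delta\le\int|\nabla\min(\phi,t)|^2\le tP(0)\le t\lambda C_g|B_4(0)| .
\]
As $t/\lambda=g(0)/(32n)$, we conclude that $\delta\ge c(n,g)>0$. For smaller $\delta$ there is no minimizing flow. $\Box$

\end{document}
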